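\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\rank}{\mathrm{rk}\,}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ox}{O_{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{criterion}[theorem]{Criterion}

\title[Nonreduced theta divisors in optimal rank]{Stable vector bundles of optimal rank with nonreduced theta divisors}
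\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a bundle of rank $n$ and degree zero admitting a theta divisor $\Theta_V$, over any curve of genus $g \geq 2$. We show that $k\Theta_V$ is the theta divisor of a stable bundle for every $k \geq 5$, and that it is contained in the theta divisor of a stable bundle of rank $r$ if and only if $r \geq kn$. We deduce that every effective divisor on the Jacobian is contained in the theta divisor of a stable bundle. We also show that stable bundles with nonreduced theta divisors exist in all ranks $r \geq 4$, and in no smaller rank if the curve is very general.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ denotes a smooth connected projective curve over $\C$ of genus $g \geq 2$, with canonical bundle $K$. Put $J = \Pic^{g-1}(X)$, and let $\Theta \subset J$ be the Riemann theta divisor. A vector bundle $V$ of rank $n$ and degree zero \textsl{has a theta divisor} if
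\[ \{ N \in J : h^0(N \otimes V) > 0 \} \]
is a proper subset of $J$. The determinant of cohomology then defines a divisor $\Theta_V$ with this support, algebraically equivalent to $n\Theta$. Such a $V$ is semistable, and $\Theta_V$ is the sum of the theta divisors of its Jordan--H\"older factors.

In particular, $V$ is stable if $\Theta_V$ is integral. The converse fails: stable bundles with reducible theta divisors were found by Raynaud (see Pauly's appendix to \cite{H}), Beauville \cite{B1} and Mistretta \cite{M}. Beauville also observed that a stable bundle can have the same theta divisor as a decomposable one. For multiple components, Hitching \cite{H} proved the following.

\begin{theorem}[Hitching] \label{hitching}
Suppose $g \geq 4$. Let $V$ be a generic stable bundle of rank $n$ and degree zero, and let $1 \leq k \leq n(g-1)-2$. For each $r \geq (k+1)n+2$ there is a stable bundle $W$ of rank $r$ with $\Theta_W \geq k\Theta_V$.
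\end{theorem}

\noindent Here and below, the notation $\Theta_W$ implies that $W$ has degree zero and has a theta divisor. Theorem \ref{hitching} gives nonreduced theta divisors in ranks $r \geq 5$ for $g \geq 5$, and $r \geq 8$ for $g = 4$. An example of rank three over a bielliptic curve of genus three is reported in \cite[Remark 5.1]{H2}.

Comparing cohomology classes shows that $\Theta_W \geq k\Theta_V$ forces $r \geq kn$. Our main result is that for $k \geq 5$ this is the only obstruction. No assumption on the genus, no genericity and no upper bound on $k$ is needed, and the residual divisor can be prescribed.

\begin{theorem} \label{main}
Let $V \neq 0$ and $U$ be bundles with theta divisors, where $U$ may be zero. For every $k \geq 5$ there is a stable bundle $W$ with
\[ \Theta_W = k\Theta_V + \Theta_U . \]
In particular, for $k \geq 5$, a stable bundle $W$ of rank $r$ with $\Theta_W \geq k\Theta_V$ exists if and only if $r \geq k \cdot \rank V$.
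\end{theorem}

For example, over every curve and for every $r \geq 5$, some stable bundle has the same theta divisor $r\Theta$ as the trivial bundle of rank $r$. For smaller multiplicities we can still remove the hypotheses of Theorem \ref{hitching}.

\begin{theorem} \label{small}
Let $V$ be any stable bundle of rank $n$ with a theta divisor. For all $k \geq 1$ and $r \geq (k+1)n+2$ there is a stable bundle $W$ of rank $r$ with $\Theta_W \geq k\Theta_V$.
\end{theorem}

\noindent With some further arguments we obtain:

\begin{corollary} \label{ranks}
Over every curve of genus $g \geq 2$ there are stable bundles with nonreduced theta divisors in all ranks $r \geq 4$. Over a very general curve of genus $g \geq 2$ there are none of rank $r \leq 3$.
\end{corollary}

\begin{corollary} \label{any}
Let $D$ be any effective divisor on $J$. For all sufficiently large $r$ there is a stable bundle $W$ of rank $r$ with $\Theta_W \geq D$.
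\end{corollary}

By Corollary \ref{ranks}, Theorem \ref{main} is false for $k = 2$ and $k = 3$. We do not know whether it holds for $k = 4$. In that case, for $V$ stable of rank $n$, Theorem \ref{exact} proves the last assertion of Theorem \ref{main} for all $(n,r)$ except $(1,4)$ and $(2,9)$, which we leave undecided.

Most of our bundles are deformations of a polystable bundle, obtained by linking its summands in a cycle through modifications at finitely many points. We set this up in \S \ref{modifications}. In \S \ref{prescribed} we split the cycle into two branches whose contributions to cohomology cancel, so that the bundle becomes stable while its theta divisor does not move. The model for this cancellation is the classical pencil of nilpotent $3 \times 3$ matrices which is not triangularizable; see \cite{MOR}. Small multiplicities are treated in \S \ref{smallmult}, and nonexistence in \S \ref{lowrank}.

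\section{Stable modifications of polystable bundles} \label{modifications}

\subsection{Arrows, sections and theta divisors}

Let $F = \bigoplus_v F_v$ be a direct sum of stable bundles of degree zero. We trivialize the $F_v$ over a dense open subset of $X$, using the same trivialization for copies of the same bundle. All chosen points will lie in this subset, and vectors and linear maps on a fibre are extended as constants. We write $z$ for a fixed uniformizer at the point under consideration.

An \textsl{arrow} $a = (x,\phi)$ from $F_v$ to $F_w$ consists of a point $x$ and a linear map $\phi \colon F_v|_x \to F_w|_x$. Its \textsl{class} $[a] \in \Ext^1(F_v,F_w)$ is that of the principal part $\phi/z$ at $x$. For a vector $e$ and a covector $\eps$, we write $e\eps$ for the map $s \mapsto \eps(s)e$.

Given finitely many arrows, let $\Phi_x \in \End(F|_x)$ be the sum of those lying over $x$. We always require each $\Phi_x$ to be nilpotent. For $\tau \in \C$, let $W_\tau$ be the sheaf of rational sections $s$ of $F$ such that
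\[ (1 - \tau \Phi_x/z)\, s \quad \hbox{is regular at $x$, for every $x$.} \]
The matrices $1 - \tau\Phi_x/z$ are unipotent, so the $W_\tau$ form an algebraic family of vector bundles of degree zero, with $W_0 = F$.

Suppose $F$ has a theta divisor and $N \in J \setminus \Theta_F$. Trivialize $N$ near the chosen points. As $N \otimes F_w$ has no cohomology, it has exactly one rational section with any prescribed principal parts. For an arrow $a = (x,\phi)$ and a rational section $s$ of $N \otimes F_v$, let $\hat{a}(s)$ be the rational section of $N \otimes F_w$ which is regular away from $x$ and has the principal part of $\tau\phi(s)/z$ at $x$. The global sections of $N \otimes W_\tau$ are then the tuples $(s_v)$ satisfying
\begin{equation} \label{system}
s_w = \sum_{a \colon F_v \to F_w} \hat{a}(s_v) \quad \hbox{for all } w.
\end{equation}

\begin{lemma} \label{constant}
If (\ref{system}) has only the zero solution for all $\tau$ and all $N \notin \Theta_F$, then $\Theta_{W_\tau} = \Theta_F$ for all $\tau$.
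\end{lemma}

\begin{proof}
The determinant of cohomology defines a divisor on $J \times \C$ restricting to $\Theta_{W_\tau}$ on $J \times \{\tau\}$. Its support lies in $\Theta_F \times \C$. Hence it is a linear combination of the divisors $D \times \C$, where $D$ is a component of $\Theta_F$.
\end{proof}

\subsection{Stability}

The next statement is in the spirit of the local description of the moduli space by quiver representations; compare Laszlo \cite{L}.

\begin{criterion} \label{stab}
Suppose the summands are grouped into nonzero levels, $F = \bigoplus_{j \in \zz/\ell} F^j$, so that each arrow goes from one level to the next. Let $\kappa_j \in \Ext^1(F^j,F^{j+1})$ be the sum of the classes of the arrows leaving $F^j$. Assume that
\begin{enumerate}
\item[(i)] $\beta \kappa_j \alpha \neq 0$ for all $j$ and all nonzero maps $\alpha \colon G \to F^j$ and $\beta \colon F^{j+1} \to G'$, with $G$ and $G'$ stable of degree zero;
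\item[(ii)] there is no nonzero $d \in \zz/\ell$ such that $F^j \cong F^{j+d}$ for all $j$.
\end{enumerate}
Then $W_\tau$ is stable for general $\tau$.
\end{criterion}

\begin{proof}
Write $F = \bigoplus S_i \otimes M_i$, with the $S_i$ stable and pairwise nonisomorphic. After choosing bases of the spaces $\Ext^1(S_i,S_{i'})$, the class $\kappa = \sum \kappa_j$ makes $M = (M_i)$ into a representation of a quiver. Its subrepresentations correspond to the direct summands $G \subseteq F$ such that $\kappa$ maps to zero in $\Ext^1(G,F/G)$.

We claim that $M$ is simple. By (i), its only graded subrepresentations are $0$ and $M$. Let $T$ act on $F^j$ by $\zeta^j$, where $\zeta$ is a primitive $\ell$th root of unity. Then $T\kappa T^{-1} = \zeta\kappa$, so $T$ permutes the subrepresentations and normalizes $\End(M)$. Thus the socle of $M$ is graded, and $M$ is semisimple. Moreover, $\End(M)$ is graded. A nonzero homogeneous endomorphism has graded kernel, so is invertible, and has degree zero by (ii). Hence $\End(M)$ is a division algebra, and the claim follows.

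The general $W_\tau$ is semistable. Suppose it is not stable. By properness of the Quot scheme, after a base change $\tau = \sigma^m$ there is a family of nonzero proper subsheaves of degree zero over $\C[[\sigma]]$, with flat quotient. Its special member $G$ is a direct summand of the polystable bundle $F$, say $F = G \oplus Q$. Modulo $\sigma^{m+1}$, the family is generically the graph of $h = \sigma h_1 + \cdots + \sigma^m h_m$, where the $h_i$ are rational sections of $\Hom(G,Q)$. Applying $1 - \sigma^m\Phi_x/z$ turns it into the graph of $h - \sigma^m\Phi_x'/z$, where $\Phi'_x$ is the component of $\Phi_x$ in $\Hom(G,Q)$. This map must be regular at $x$, since it describes a subbundle deforming $G$. So $h_m$ has the principal part of $\Phi'_x/z$ at every $x$, and $\kappa$ maps to zero in $\Ext^1(G,Q)$. This contradicts the claim.
\end{proof}

\noindent To verify (i) we use the following.

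\begin{lemma} \label{classes}
Let $U$ and $V$ be stable of degree zero and ranks $m$ and $n$.
\begin{enumerate}
\item A general arrow of rank one from $U$ to $V$ has nonzero class.
\item Every arrow $a$ of rank one from $V$ to $V$ has nonzero class. For a general such arrow $b$, the classes $[a]$ and $[b]$ are linearly independent.
\item Suppose $n \geq 3$ or $(m,n) = (1,2)$. For general $x \in X$, $\nu \in U^*|_x$ and $e,e' \in V|_x$, the classes of $(x,e\nu)$ and $(x,e'\nu)$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Under Serre duality, the class of $(x,e\nu)$ is the functional $\psi \mapsto \nu(\psi(x)e)$ on $H^0(K \otimes \Hom(V,U))$. So these classes span $\Ext^1(U,V)$. This space has dimension at least $mn(g-1)$, and at least $2$ if $U = V$. Hence we have (1), and the second assertion of (2) follows from the first.

If $(x,e\eps)$ has class zero, there is a rational endomorphism $f$ of $V$ whose only principal part is $e\eps/z$. The coefficients of its characteristic polynomial have at most one simple pole, so they are constant. Subtracting an eigenvalue, we may assume $0 < \rank f < n$. By stability $\deg f(V) \geq 1$. But $f(V) \cap V$ has colength at most one in $f(V)$, so it destabilizes $V$. This proves (2).

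If (3) fails, then for general $x$ and $\nu$ the covectors $\nu \circ \psi(x)$ span at most a line. Letting $\nu$ run through a general basis, we see that the global sections of $K \otimes \Hom(V,U)$ generate a subsheaf $G$ of rank at most $m$. Now $K \otimes \Hom(V,U)$ is semistable of slope $2g-2$. A semistable bundle of rank $\rho$ and slope at most $2g-2$ has at most $\rho g$ independent sections, as one sees by twisting with an effective divisor to bring the slope into $(2g-2,2g-1]$. Applying this to the Harder--Narasimhan factors of $G$ gives $mn(g-1) \leq mg$, which is false for $n \geq 3$. If $(m,n) = (1,2)$, then $G$ is a line bundle, of degree at most $2g-3$ by stability. So $2(g-1) \leq h^0(G) \leq g-1$, again a contradiction.
\end{proof}

\section{Stable bundles with prescribed theta divisors} \label{prescribed}

\begin{theorem} \label{exact}
Let $V$ and $U$ have theta divisors, where $V$ is stable of rank $n$ and $U$ may be zero. Suppose one of the following holds:
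\begin{enumerate}
\item[(a)] $n \geq 3$, $k = 3$ and $\rank U \neq 1$;
\item[(b)] $n = 2$, $k = 4$ and $\rank U \neq 1$;
\item[(c)] $n = 1$ and $k = 5$.
\end{enumerate}
Then there is a stable bundle $W$ with $\Theta_W = k\Theta_V + \Theta_U$.
\end{theorem}

\begin{proof}
Case (c) with $U = 0$ follows from Proposition \ref{five} below by tensoring with $V$, and we exclude it here. Let $V_1, \ldots, V_k$ be copies of $V$, let $U_1, \ldots, U_m$ be the Jordan--H\"older factors of $U$, and let $F$ be the direct sum of all these. Then $\Theta_F = k\Theta_V + \Theta_U$.

Choose general points $p$ and $q$, and join $U_1 \to U_2 \to \cdots \to U_m$ by general arrows of rank one over further general points. We will close up this chain through the $V_i$, using a vector $u$ of $U_1$ and a covector $\nu \in U_m^*|_q$. In cases (a) and (b), the vector $u$ lies over $q$ and we make two conventions. If $m = 1$, we require $\nu(u) = 0$, which is possible as $\rank U \geq 2$. If $U = 0$, we omit the arrow to $U_1$ and read $V_k$ and $\eps$ for $U_m$ and $\nu$. All data are general subject to the stated conditions.

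Fix $\tau$ and $N \notin \Theta_F$, and consider a solution of (\ref{system}), with components $s_i$ in $V_i$ and $t_j$ in $U_j$. In each case $\nu(t_m)$ will be regular at $q$, and we put $c = \tau\,\nu(t_m)(q)$. Given $e \in V|_q$, let $\gamma$ be the rational section of $N \otimes V$ whose only principal part is $e/z$ at $q$.

(a) Choose $\eps \in V^*|_q$ and independent vectors $e,e' \in \Ker \eps$. Take the following arrows, all over $q$:
\[ U_m \xrightarrow{e\nu} V_1 \xrightarrow{e'\eps} V_3, \qquad
U_m \xrightarrow{e'\nu} V_2 \xrightarrow{-e\eps} V_3, \qquad
V_3 \xrightarrow{u\eps} U_1 . \]
Every covector used here kills the image of $\Phi_q$. Therefore $\Phi_q^2 = 0$, and the $\eps(s_i)$ and $\nu(t_m)$ are regular at $q$. Let $\gamma'$ be defined like $\gamma$, with $e'$ in place of $e$. Then (\ref{system}) gives $s_1 = c\gamma$, $s_2 = c\gamma'$ and
\[ s_3 = \tau c \left( \eps(\gamma)(q)\,\gamma' - \eps(\gamma')(q)\,\gamma \right). \]
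Hence $\eps(s_3)$ vanishes at $q$.

(b) Choose $\eps \in V^*|_q$ and $e \in \Ker\eps$. Put $a = (q,e\eps)$, and let $b$ be a general arrow of rank one from $V$ to $V$ over $p$. Take the arrows
\begin{equation} \label{square}
V_1 \xrightarrow{a} V_2 \xrightarrow{b} V_4, \qquad V_1 \xrightarrow{b} V_3 \xrightarrow{-a} V_4,
\end{equation}
together with $(q,e\nu) \colon U_m \to V_1$ and $(q,u\eps) \colon V_4 \to U_1$. Again $\Phi_x^2 = 0$ for all $x$, and the $\eps(s_i)$ and $\nu(t_m)$ are regular at $q$. We find $s_1 = c\gamma$ and
\[ s_4 = c\,(\hat{b}\hat{a} - \hat{a}\hat{b})\gamma = \tau c \left( \eps(\gamma)(q)\,\hat{b}\gamma - \eps(\hat{b}\gamma)(q)\,\gamma \right). \]
Hence $\eps(s_4)$ vanishes at $q$.

(c) Put $e = 1$, $a = (q,1)$ and $b = (p,1)$. Take the arrows (\ref{square}), together with
\[ U_m \xrightarrow{(q,\nu)} V_1 \qquad \hbox{and} \qquad V_4 \xrightarrow{a} V_5 \xrightarrow{(p,u)} U_1 . \]
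The arrows over any one point contain no cycle, so each $\Phi_x$ is nilpotent. No arrow over $q$ ends at $U_m$, so $t_m$ is regular at $q$ and $s_1 = c\gamma$. Let $\eta$ be the rational section of $N \otimes V$ whose only principal part is $1/z$ at $p$. For $s$ regular at $p$ we have $\hat{b}s = \tau s(p)\eta$, and so $\hat{a}\hat{b}s = \mu s(p)\gamma$ with $\mu = \tau^2\eta(q)$. Both $\gamma$ and $\hat{a}\gamma$ are regular at $p$. Therefore
\[ s_5 = c\,\hat{a}(\hat{b}\hat{a} - \hat{a}\hat{b})\gamma = c\mu \left( (\hat{a}\gamma)(p)\,\gamma - \gamma(p)\,\hat{a}\gamma \right). \]
Hence $s_5$ vanishes at $p$.

If $U \neq 0$, then in each case the vanishing just proved gives $t_1 = 0$. So $t_2 = \cdots = t_m = 0$, and $c = 0$. If $U = 0$, it gives $c = 0$ directly. Thus all the $s_i$ vanish too, and $\Theta_{W_\tau} = \Theta_F$ by Lemma \ref{constant}.

For stability, we group $V_1 \oplus V_2$ into one level in case (a), and $V_2 \oplus V_3$ in cases (b) and (c). Every other summand is a level by itself. Exactly one level is decomposable, so Criterion \ref{stab} (ii) holds. Condition (i) asks that every arrow have nonzero class, and that the two arrows entering, or leaving, the decomposable level have independent classes. These are open conditions on an irreducible parameter space, so they may be checked one at a time. Lemma \ref{classes} (2) deals with the arrows among the $V_i$; in case (a), note that each nontrivial combination of $e\eps$ and $e'\eps$ has rank one. Lemma \ref{classes} (3) deals with the pair $e\nu$, $e'\nu$ in case (a), since for $n \geq 3$ any two vectors lie in a hyperplane. Each remaining arrow is a general arrow of rank one, and Lemma \ref{classes} (1) applies.
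\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be a Jordan--H\"older factor of $V$, and let $k' \leq 5$ be the integer attached to $\rank S$ in Theorem \ref{exact}. Write the graded bundle of $V^{\oplus k} \oplus U$ as $S^{\oplus k'} \oplus U'$. If $\rank S \geq 2$, then $k' < k$, so $U'$ contains $S$ and $\rank U' \neq 1$. Hence Theorem \ref{exact} applies to $S$ and $U'$. For the last assertion, take $U$ trivial of rank $r - k \cdot \rank V$.
\end{proof}

\subsection{A bundle of rank five}

\begin{proposition} \label{five}
There is a stable bundle $W$ with $\Theta_W = 5\Theta$.
\end{proposition}

\begin{proof}
Consider the matrix
\[ P(y) = \sum_{j=1}^4 y_j P_j = \begin{pmatrix}
y_1 & 0 & y_4 & y_3 & y_2 \\
0 & 0 & y_3 & y_2 & y_1 \\
-y_4 & -y_3 & 0 & y_1 & 0 \\
-y_3 & -y_2 & -y_1 & 0 & 0 \\
-y_2 & -y_1 & 0 & 0 & 0
\end{pmatrix}. \]
It is skew-symmetric apart from its first entry, and its lower right $4 \times 4$ block has Pfaffian $y_1^2$. Hence $\det P(y) = y_1^5$. Put $C(x) = P(1,x,x^2,x^3)$. Then $\det C(x) = 1$, and
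\[ C(x)^{-1} = \begin{pmatrix}
1 & -x & 0 & 0 & 0 \\
-x & x^2 & 0 & 0 & -1 \\
0 & 0 & 0 & -1 & x \\
0 & 0 & 1 & 0 & -x^2 \\
0 & 1 & -x & x^2 & 0
\end{pmatrix}. \]
Choose $p \in X$ with $h^0(\Ox(2p)) = 1$. Let $W$ be the sheaf of rational sections $s$ of $\Ox^{\oplus 5}$, regular away from $p$, such that $C(1/z)s$ is regular at $p$. Then $\deg W = 0$ and $W \subset \Ox(2p)^{\oplus 5}$.

Let $N \notin \Theta$. Then $H^0(N(2p))$ has a basis $\gamma_1, \gamma_2$ with poles of orders exactly $1$ and $2$ at $p$. Expand $f = \gamma_1/\gamma_2$ as $f_1z + f_2z^2 + \cdots$, with $f_1 \neq 0$. A section of $N \otimes W$ has the form $\gamma_1 v + \gamma_2 w$ with $v,w \in \C^5$, where
\[ (P_1 + P_2z^{-1} + P_3z^{-2} + P_4z^{-3})(w + fv) \]
vanishes to order at least two at $p$. The coefficient of $z$ is $P(f_1,f_2,f_3,f_4)v$, so $v = 0$. The constant term is then $P_1w$, so $w = 0$. Thus $\Theta_W$ exists and is supported on $\Theta$, whence $\Theta_W = 5\Theta$.

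Now let $G \subseteq W$ be a subbundle of degree zero and rank $\rho > 0$. For $N \notin \Theta$ we have $h^0(N \otimes G^*) = h^0(KN^{-1} \otimes G) = 0$. We apply this to $N = \Ox(2p + E - y)$, where $E$ is a general effective divisor of degree $g-2$ and $y$ a general point, and obtain
\[ h^0(G^*(2p)) \leq h^0(N(y) \otimes G^*) \leq \rho. \]
So the five coordinate maps $G \to \Ox(2p)$ span a space of dimension at most $\rho$. Hence $G$ is generically spanned by a constant subspace $S \subseteq \C^5$ of dimension $\rho$. If $\omega$ generates $\wedge^\rho S$, then $-\deg G$ is the degree in $x$ of the polynomial vector $(\wedge^\rho C(x))\omega$. As $\deg G = 0$, the subspace $C(x)S$ is independent of $x$. So $S$ is invariant under each $A_j = P_1^{-1}P_j$.

In the standard basis, $A_3$ acts by $-e_2 \mapsto e_4 \mapsto e_1 \mapsto e_3 \mapsto e_5 \mapsto 0$. Therefore $e_5 \in S$. Since $A_2e_5 = e_1$ and $A_2e_1 = e_2$, we have $e_2 \in S$, and so $S = \C^5$. Thus $G = W$, and $W$ is stable.
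\end{proof}

\subsection{Arbitrary divisors}

Here we use a Fourier--Mukai construction of the kind introduced by Raynaud \cite{Ray} and developed by Hein \cite{He}.

\begin{proof}[Proof of Corollary \ref{any}]
It suffices to find a bundle $U$, not necessarily stable, with $\Theta_U \geq D$; then we apply Theorem \ref{main} with $V = \Ox$. Taking direct sums, we may assume $D$ is prime. Fix $N_0 \in J \setminus D$. Let $\cP$ be a Poincar\'e bundle on $X \times D$, and let $\pi_1$, $\pi_2$ be the projections. For a sufficiently high power $H$ of an ample line bundle on $D$, the sheaf $E = \pi_{1*}(\cP \otimes H)$ is locally free, the higher direct images vanish, and $\pi_1^*E \to \cP \otimes H$ is surjective. Thus $h^0(N \otimes E^*) > 0$ for all $N \in D$.

On the other hand, $H^1(KN_0^{-1}N) = 0$ for all $N \in D$. The two Leray spectral sequences give
\[ H^0(N_0 \otimes E^*)^* = H^1(X, KN_0^{-1} \otimes E) = H^1\left(D, \pi_{2*}(\cP \otimes KN_0^{-1}) \otimes H\right), \]
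which is zero by Serre vanishing. In particular $\deg E^* \leq 0$. If $\deg E^* < 0$, then $H^1(N_0 \otimes E^*) \neq 0$, and some principal part with a single simple pole has nonzero class in it. Adjoining this principal part to $E^*$ raises the degree by one and preserves the vanishing of $H^0$ at $N_0$. Repeating, we reach $U \supseteq E^*$ of degree zero with $h^0(N_0 \otimes U) = 0$. Then $\Theta_U$ exists and contains $D$.
\end{proof}

\section{Components of small multiplicity} \label{smallmult}

The count of multiplicities in the next proof adapts that of \cite[\S 3]{H}.

\begin{proposition} \label{pairs}
Let $V$ be stable of rank $n \geq 2$, with a theta divisor. For all $k \geq 1$ and $r > 2kn$ there is a stable bundle $W$ of rank $r$ with $\Theta_W \geq k\Theta_V$.
\end{proposition}

\begin{proof}
Take $k$ consecutive levels equal to $V \oplus V$, followed by $r - 2kn$ levels equal to $\Ox$. Join each level to the next, cyclically, by a general linear map of rank one, using distinct general points. A general vector or covector of $V \oplus V$ has independent components. So Criterion \ref{stab} (i) follows from Lemma \ref{classes}, where for the step $V \oplus V \to \Ox$ we apply part (3) to $V^*$. Condition (ii) is clear. Thus $W = W_\tau$ is stable for general $\tau$.

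Projection to the first $k$ levels gives a generically surjective map $W \to E_1 \oplus \cdots \oplus E_k$, where each $E_j$ contains $V \oplus V$ with colength one. Let $D$ be a component of $\Theta_V$ of multiplicity $\mu$, and $R$ the local ring of $J$ along $D$. Put $H(E) = H^1(X_R, E \otimes \cP)$, where $\cP$ is a Poincar\'e bundle. If $E$ has a theta divisor, the length of $H(E)$ is the multiplicity of $D$ in $\Theta_E$. Now $H(E_j)$ is the quotient of $H(V)^{\oplus 2}$ by a cyclic submodule. This submodule is killed by the $\mu$th power of the maximal ideal, so has length at most $\mu$. Hence $H(E_j)$ has length at least $\mu$. Since $H(W)$ surjects onto $\bigoplus H(E_j)$, it has length at least $k\mu$.
\end{proof}

We recall the standard description of the smooth points of a theta divisor: $N \in \Theta_W$ is smooth if and only if $h^0(N \otimes W) = 1$ and the Petri pairing
\[ H^0(N \otimes W) \otimes H^0(KN^{-1} \otimes W^*) \to H^0(K) \]
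is nonzero.

\begin{proposition} \label{four}
There is a stable bundle $W$ of rank four with $\Theta_W \geq 2\Theta$.
\end{proposition}

\begin{proof}
Let $V = \Ox$, and let $p$, $q$, $x$ be general points. Take the arrows (\ref{square}) with $a = (q,1)$ and $b = (p,1)$, together with $(x,1) \colon V_4 \to V_1$. By Criterion \ref{stab} and Lemma \ref{classes} (2), the bundle $W = W_\tau$ is stable for general $\tau$. Each $\Phi_y$ has square zero, so $W^*$ is obtained by reversing the arrows and changing their signs.

For general $N \in \Theta$, let $\sigma$ and $\sigma'$ span $H^0(N)$ and $H^0(KN^{-1})$. The form $\omega = \sigma\sigma'$ does not vanish at $p$, $q$ or $x$. Let $\omega_p$ and $\omega_q$ be the residues of $\omega/z$ at $p$ and $q$. We claim that $N \otimes W$ and $KN^{-1} \otimes W^*$ have sections of the form
\[ s = (0,\ \omega_q\sigma,\ \omega_p\sigma,\ s_4) \qquad \hbox{and} \qquad t = (t_1,\ \omega_p\sigma',\ -\omega_q\sigma',\ 0). \]
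The conditions on $s_4$ are that its principal parts be $\tau\omega_q\sigma/z$ at $p$ and $-\tau\omega_p\sigma/z$ at $q$, and that $s_4(x) = 0$. These principal parts pair to zero with $\sigma'$, so by Serre duality they come from a rational section. Adding a multiple of $\sigma$, we arrange $s_4(x) = 0$. Likewise, $t_1$ must have principal parts $-\tau\omega_p\sigma'/z$ at $q$ and $\tau\omega_q\sigma'/z$ at $p$, and vanish at $x$. It exists for the same reason.

The Petri pairing of $s$ and $t$ is $(\omega_q\omega_p - \omega_p\omega_q)\omega = 0$. Thus $\Theta_W$ is singular at a general point of $\Theta$, and so $\Theta_W \geq 2\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Suppose $n = 1$. If $r \geq 5$, then Theorem \ref{main} gives $\Theta_W = r\Theta_V$. Otherwise $(k,r) = (1,4)$, and we tensor the bundle of Proposition \ref{four} with $V$.

Suppose $n \geq 2$. For $k = 1$ we use Proposition \ref{pairs}. If $n \geq 3$ and $k \geq 2$, or if $n = 2$ and $k \geq 3$, then Theorem \ref{exact} gives a stable bundle with theta divisor $(k+1)\Theta_V + (r - (k+1)n)\Theta$. Finally, for $n = k = 2$ we use Theorem \ref{exact} (b) if $r = 8$, and Proposition \ref{pairs} if $r \geq 9$.
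\end{proof}

\section{Bundles of rank at most three} \label{lowrank}

The first part of Corollary \ref{ranks} follows from Theorem \ref{main} and Proposition \ref{four}. The second follows from the next statement, whose hypotheses hold for a very general curve.

\begin{theorem} \label{none}
Suppose that the N\'eron--Severi group of $J$ is generated by $\Theta$, and that $X$ is not hyperelliptic if $g \geq 3$. Then no stable bundle of rank at most three has a nonreduced theta divisor.
\end{theorem}

Let $W$ be a counterexample. An effective divisor algebraically equivalent to $\Theta$ is a translate of it. So $\rank W \geq 2$ and $\Theta_W = \sum \Theta_{L_i}$ for line bundles $L_i$ of degree zero, two of which coincide. Rank two is impossible: for fixed determinant, $W \mapsto \Theta_W$ is injective on S-equivalence classes, by \cite{NR} for $g = 2$ and \cite{vGI} for nonhyperelliptic curves. From now on $\rank W = 3$.

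\subsection{Genus two and three}

Let $g = 2$. After twisting, $\det W = \bigotimes L_i = \Ox$. For rank three and trivial determinant, the map $W \mapsto \Theta_W$ is a double cover of $|3\Theta|$ with involution $W \mapsto i^*W^*$, where $i$ is the hyperelliptic involution \cite{L,O}. This involution fixes $\bigoplus L_i$, which is therefore the only point of its fibre. So $W$ is not stable.

Let $g = 3$. After twisting, $\Theta_W \geq 2\Theta$. Beauville \cite[Theorem 3.1 and Lemma 3.3]{B2} shows that a stable $W$ of rank three with $\Theta_W \geq \Theta$ satisfies $h^0(N \otimes W) = 1$ for general $N \in \Theta$, and is of one of two types. For the first type, $\Theta_W - \Theta$ is a translate of the difference surface $X - X$ by \cite{B1}, so $\Theta_W$ is reduced. The second is $W = W^* = \Sym^2 Q \otimes K^{-1}$, where $Q$ is the restriction of $T_{\PP^2}(-1)$ to the canonical curve.

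In the second case, let $x_1 + \cdots + x_4$ be a general line section, and let $\sigma_i$ be a section of $T_{\PP^2}(-1)$ vanishing exactly at $x_i$. At $N = \Ox(x_1+x_2)$, the Petri pairing of $\sigma_3\sigma_4$ and $\sigma_1\sigma_2$ is proportional to
\[ (\sigma_1 \wedge \sigma_3)(\sigma_2 \wedge \sigma_4) + (\sigma_1 \wedge \sigma_4)(\sigma_2 \wedge \sigma_3). \]
This vanishes only if the cross-ratio of the $x_i$ is $-1$, which cannot hold for all orderings. Hence $\Theta$ is a simple component of $\Theta_W$, a contradiction.

\subsection{Genus at least four}

Adding general points to a noneffective line bundle keeps it noneffective up to degree $g-1$. Thus for a line bundle $M$ of degree at most $g-1$,
\begin{equation} \label{eff}
h^0(M \otimes W) > 0 \quad \hbox{implies} \quad h^0(ML_i) > 0 \hbox{ for some } i.
\end{equation}
The same holds for $W^*$ and the $L_i^{-1}$, by Serre duality.

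Let $Y \subset X^{(g-1)}$ be the open set of divisors $D$ with $h^0(D) = 1$, identified with the smooth locus of $\Theta$. By Martens' theorem, its complement has codimension at least two. The N\'eron--Severi group of $X^{(g-1)}$ is generated by that of $J$ and the class $\xi$ of $y + X^{(g-2)}$, by \cite{Mac}. So each line bundle on $Y$ has a class $\alpha\xi + \beta\Theta$ with $\alpha, \beta \in \zz$.

Let $\iota$ be the involution of $Y$ defined by $D + \iota D \in |K|$. For general $E \in X^{(g-2)}$, the curve $C_E = \{E + x : x \in X\}$ lies in $Y$, and
\[ \xi \cdot C_E = 1, \qquad \xi \cdot \iota C_E = g-1, \qquad \Theta \cdot C_E = \Theta \cdot \iota C_E = g. \]
For a line bundle on $Y$, let $\delta$ denote its degree on $C_E + \iota C_E$ divided by $g$. Then $\delta(\alpha\xi + \beta\Theta) = \alpha + 2\beta$. The function $\delta$ is $\iota$-invariant, and is nonnegative on effective divisors.

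Let $\cD \subset X \times Y$ be the universal divisor and $\pi$ the projection to $Y$. Put $\cK_W = \pi_*(W(\cD))$.

\begin{lemma} \label{degree}
Every invertible subsheaf $\cS$ of $\cK_W$ or $\cK_{W^*}$ satisfies $\delta(\cS) \leq -3$.
\end{lemma}

\begin{proof}
By symmetry we treat $\cK_W$. Let $\alpha\xi + \beta\Theta$ be the class of $\cS^{-1}$, and suppose $\alpha + 2\beta \leq 2$. The inclusion gives a section $s$ of $W(\cD) \otimes \pi^*\cS^{-1}$, with restrictions $s_D \in H^0(W(D))$. As $h^0(W) = 0$, it does not vanish identically on the irreducible divisor $\cD$. So for general $D$, the section $s_D$ has no zero on $D$. It has no other zero $y$ either: by (\ref{eff}) some $L_i(D-y)$ would be effective, which for general $D$ forces $L_i = \Ox$ and $y \in D$.

Restricting $s$ to the curve $\{(x,E+x)\} \subset \cD$ for general $E$, we obtain a nonzero section of $M_E \otimes W$, where $M_E = \cS^{-1}|_{C_E} \otimes K^{-1}(E)$. By stability,
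\[ 1 \leq \deg M_E = \alpha + (\beta-1)g \leq (\beta-1)(g-2). \]
Hence $\beta \geq 2$. Since $\Theta$ restricts to $K(-E)$ on $C_E$, we have $M_E = \Lambda((1-\beta)E)$ for a line bundle $\Lambda$ independent of $E$.

Suppose $\beta = 2$. By (\ref{eff}), there is an $i$ such that $\Lambda L_i(-E)$ is effective for general $E$. Then $h^0(\Lambda L_i) \geq g-1$, while $0 < \deg \Lambda \leq 2g-4$. This contradicts Clifford's theorem, as $X$ is not hyperelliptic.

Suppose $\beta \geq 3$. On $X \times \iota C_E \cong X \times X$, the bundle $O(\cD)$ is $K(-E) \boxtimes K(-E)$ twisted by minus the diagonal. So $x \mapsto s_{\iota(E+x)}$ defines a map $X \to \PP H^0(K(-E) \otimes W)$, given by sections of a line bundle of degree
\[ \alpha(g-1) + \beta g + g \leq 3g - 2 - \beta(g-2) \leq 4. \]
The section of $K(-E) \otimes W$ attached to a general $x$ vanishes exactly at $x$. Hence $X$ is birational to a curve of degree at most four, which is impossible for $g \geq 4$.
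\end{proof}

\begin{proof}[End of the proof of Theorem \ref{none}]
After twisting, $\Theta_W = \Theta + 2\Theta_L$. Let $d \colon \cE^0 \to \cE^1$ be a map of bundles on $J$ computing the cohomology of $W \otimes \cP$, so that $\det d$ defines $\Theta_W$. The positive exponents of its elementary divisors along $\Theta$ form a partition of $1$ or $3$. The number of parts is $h^0(W(D))$ for general $D \in Y$.

This number is not $3$. Indeed, for general $D' = x_1 + \cdots + x_g$ we have $h^0(W(D')) = 3$, since $W$ has a theta divisor. If each $H^0(W(D'-x_i))$ had dimension $3$, all these sections would lie in $H^0(W) = 0$. Thus the partition is $(1)$, $(3)$ or $(2,1)$, and its largest part $m$ occurs only once.

Let $\Delta \leq \Theta_W$ be obtained by replacing the multiplicity of $\Theta$ with $m$. Then $d^{-1} \colon \cE^1 \to \cE^0(\Delta)$ is regular. Its restriction to $Y$ has generic rank one, and composes to zero with $d|_Y$ on either side. It therefore gives a nonzero section of $\cS \otimes \cT \otimes O_Y(\Delta)$, for saturated invertible subsheaves $\cS \subseteq \Ker(d|_Y)$ and $\cT \subseteq \Ker(d^*|_Y)$.

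Twisting the complex by a line bundle on $Y$ does not change $\cS \otimes \cT$, so we may replace $\cP|_{X \times Y}$ with $O(\cD)$. Write $O(\cD + \iota^*\cD) = K \boxtimes \cN$; then $\delta(\cN) = \delta(\xi + \iota^*\xi) = 2$. We have $\Ker(d|_Y) = \cK_W$, and by relative duality
\[ \Ker(d^*|_Y) = \pi_*\left(K \otimes W^*(-\cD)\right) = \iota^*\cK_{W^*} \otimes \cN^{-1}. \]
Lemma \ref{degree} now gives
\[ 0 \leq \delta(\cS) + \delta(\cT) + \delta(\Delta) \leq -3 - 5 + 6, \]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} A. Beauville, \textsl{Some stable vector bundles with reducible theta divisor}, Manuscripta Math. \textbf{110} (2003), 343--349.

\bibitem{B2} A. Beauville, \textsl{Vector bundles and theta functions on curves of genus 2 and 3}, Amer. J. Math. \textbf{128} (2006), 607--618.

\bibitem{vGI} B. van Geemen and E. Izadi, \textsl{The tangent space to the moduli space of vector bundles on a curve and the singular locus of the theta divisor of the Jacobian}, J. Algebraic Geom. \textbf{10} (2001), 133--177.

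\bibitem{He} G. Hein, \textsl{Raynaud's vector bundles and base points of the generalized Theta divisor}, arXiv:math/0607338.

\bibitem{H} G. H. Hitching, \textsl{Theta divisors of stable vector bundles may be nonreduced}, with an appendix by C. Pauly, Geom. Dedicata \textbf{177} (2015); arXiv:1211.1064.

\bibitem{H2} G. H. Hitching, \textsl{Stable rank three vector bundles without theta divisors over bielliptic curves}, arXiv:1411.5353.

\bibitem{L} Y. Laszlo, \textsl{Local structure of the moduli space of vector bundles over curves}, Comment. Math. Helv. \textbf{71} (1996), 373--401.

\bibitem{Mac} I. G. Macdonald, \textsl{Symmetric products of an algebraic curve}, Topology \textbf{1} (1962), 319--343.

\bibitem{MOR} B. Mathes, M. Omladi\v{c} and H. Radjavi, \textsl{Linear spaces of nilpotent matrices}, Linear Algebra Appl. \textbf{149} (1991), 215--225.

\bibitem{M} E. C. Mistretta, \textsl{Stability of line bundle transforms on curves with respect to low codimensional subspaces}, J. London Math. Soc. (2) \textbf{78} (2008), 172--182.

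\bibitem{NR} M. S. Narasimhan and S. Ramanan, \textsl{Moduli of vector bundles on a compact Riemann surface}, Ann. of Math. (2) \textbf{89} (1969), 14--51.

\bibitem{O} A. Ortega, \textsl{On the moduli space of rank 3 vector bundles on a genus 2 curve and the Coble cubic}, J. Algebraic Geom. \textbf{14} (2005), 327--356.

\bibitem{Ray} M. Raynaud, \textsl{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\end{thebibliography}

\end{document}
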